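\documentclass[aps,prd,twocolumn,nofootinbib,floatfix]{revtex4-2}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\e}{\epsilon}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Lm}{\mathsf{L}}
\newcommand{\Rm}{\mathsf{R}}
\newcommand{\MS}{\overline{\text{MS}}}

\begin{document}

\title{A Phase-Independent Two-over-Two Lattice and Quark Mixing\\ from Three Messenger Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We solve analytically the three-chain Froggatt--Nielsen ansatz behind Barger's two-over-two mass lattice, with $\e=1/B=14/75$.
The modulus of the Yukawa determinant is proportional to a product of two triangle areas, is independent of the chain phases, and obeys a sharp bound.
This excludes the benchmark originally printed for the model, and it yields necessary and sufficient conditions for the leading-order lattice to survive a variation of the phases.
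We construct textures whose exact quark mass ratios stay within $2.2\%$ of the lattice for \emph{all} values of three of the four phases.
With phases $(0,\pi/2,\pi,\pi)$ and three integer shifts, they reproduce the four lighter quark masses, the nine CKM magnitudes and the Jarlskog invariant with a largest pull of $1.2\sigma$.
The best earlier three-chain fit needs four tuned continuous phases and has a $3.7\sigma$ pull.
A variant fits newer mass ratios equally well, and the charged-lepton mismatch of the lattice is reduced from $7\%$ to $0.2\%$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The Standard Model accommodates the fermion masses and mixings but does not explain them.
The Froggatt--Nielsen (FN) mechanism~\cite{FN,LNS} traces their hierarchies to powers of a small symmetry-breaking parameter.
Its accuracy is usually limited by an unknown order-one coefficient in every Yukawa entry.

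Barger~\cite{B22} has proposed a much tighter scheme.
With $\e=1/B=14/75$, the masses at $M_Z$ are close to
\begin{equation}
\begin{aligned}
m_u:m_c:m_t&=\e^{64/9}:\e^{10/3}:1,\\
m_d:m_s:m_b&=\e^{37/9}:\e^{7/3}:1,\\
m_e:m_\mu:m_\tau&=\e^{29/6}:\e^{5/3}:1 .
\end{aligned}
\label{eq:lattice}
\end{equation}
Together with $m_t/m_b=B^{22/9}$, this makes thirteen quark ratios of the form $m_am_d/(m_bm_c)$ integer powers of $B$, a pattern called the two-over-two lattice.
The coefficients are attributed to three messenger chains of unit magnitude,
\begin{equation}
\begin{aligned}
(Y_f)_{ij}&=\e^{\,p^f_{ij}}\,C^f_{ij},\qquad p^f_{ij}=Q(Q_i)+Q(f^c_j),\\
C^f_{ij}&=1+e^{i\phi_f}\e^{\,\alpha^f_i+\beta^f_j}
          +e^{i\psi_f}\e^{\,\alpha'^f_i+\beta'^f_j},
\end{aligned}
\label{eq:ansatz}
\end{equation}
where the shifts $\alpha_i,\beta_j,\alpha'_i,\beta'_j$ are nonnegative multiples of $1/9$.
The quark charges are
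\begin{equation}
\begin{gathered}
Q(Q_i)=(3,2,0),\\
Q(u^c_j)=(\tfrac{37}{9},\tfrac43,0),\qquad
Q(d^c_j)=(\tfrac{10}{9},\tfrac13,0).
\end{gathered}
\label{eq:charges}
\end{equation}
A realization by vectorlike quarks is discussed in Ref.~\cite{BUF}.

To our knowledge, the strongest result for this ansatz is the numerical benchmark of Ref.~\cite{Bmix}.
With retuned shifts and four fitted phases it reproduces the masses to $5\%$ and the CKM magnitudes to $1.2\%$.
Its value $|V_{us}|=0.22250$ is $3.7\sigma$ below the global fit~\cite{PDG}, and a change of one phase by $0.01$~rad moves its outputs by up to $3\%$.
An attempt made there to restrict the phases to $Z_9$ values did not succeed.
Later papers develop the numerical pattern as a parameterization~\cite{Bcomm} and in a modular framework~\cite{Bmod}.
Our comparison is with explicit matrices of the form~\eqref{eq:ansatz}.

\vspace{0.3em}
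\noindent\textbf{Motivation for phase independence.}
Equation~\eqref{eq:lattice} has coefficients equal to one, and power counting does not supply them.
The first chain alone has rank one, so both lighter masses depend on how the other two chains interfere.
Neighboring lattice points differ by only $17\%$.
If the phases must be tuned to place the masses on these points, the chains have not accounted for the lattice.
We therefore ask when Eq.~\eqref{eq:ansatz} \emph{implies} Eq.~\eqref{eq:lattice}, and whether the observed mixing is then still possible.

\vspace{0.3em}
\noindent\textbf{Goals and scope of this work.}
We obtain:
\begin{itemize}
\item an exact determinant formula and a sharp bound, which show that the benchmark printed in Ref.~\cite{B22} misses $m_um_c/m_t^2$ by a factor above $2800$;
\item a characterization of all shifts for which the leading-order lattice holds on an open set of phases;
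\item textures whose exact masses stay near the lattice for all values of three phases; and
\item closed formulas for their CKM matrix, with error bounds, and a fit that uses no continuous parameter besides the normalizations $m_t$ and $m_b$.
\end{itemize}
Several ingredients are known.
A single messenger gives a rank-one Yukawa matrix~\cite{FKR}, and the power of $\e$ in the determinant is fixed by the charges~\cite{LNS,CLPZ}.
Triangular mass matrices are a standard tool~\cite{KMW}.
A relative phase $\pi/2$ between the two $1$--$2$ rotations gives a nearly right unitarity triangle~\cite{FX,AKMS,AFHM}, and this has been applied to the $B$ lattice in Refs.~\cite{Bmix,Bcomm}.
The new elements are the control of the \emph{coefficients} of the powers of $\e$ and the explicit solution that follows from it.

\vspace{0.3em}
\noindent\textbf{Notation and conventions.}
\begin{itemize}
\item We set $x\equiv\e^{1/9}=0.829865$. Masses are $\MS$ values at $M_Z$.
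\item We write $\ell_i=\e^{\alpha_i}$, $r_j=\e^{\beta_j}$, $\ell'_i=\e^{\alpha'_i}$, $r'_j=\e^{\beta'_j}$, $w=e^{i\phi}$ and $w'=e^{i\psi}$.
\item An infinite shift is allowed and means that a chain does not couple to that field. By continuity, large finite shifts give the same observables to any desired accuracy.
\item The singular values of $Y$ are $\sigma_1\le\sigma_2\le\sigma_3$. The matrix $U_f$ diagonalizes $Y_fY_f^\dagger$, and $V=U_u^\dagger U_d$.
\end{itemize}

Section~\ref{sec:textures} derives the general results and introduces the quark textures.
Charged leptons are treated in Sec.~\ref{sec:leptons}, quark masses in Sec.~\ref{sec:masses} and quark mixing in Sec.~\ref{sec:ckm}.
Section~\ref{sec:summary} concludes.
Appendix~\ref{app:input} lists the benchmark input and intermediate numbers, and Appendix~\ref{app:errors} bounds the diagonalization errors.
All of our numbers are evaluations of the displayed formulas; no numerical scan or diagonalization is used.

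\section{Quark Yukawa textures and chain shifts}
\label{sec:textures}

\subsection{The determinant of three messenger chains}

In each sector Eq.~\eqref{eq:ansatz} is a matrix product,
\begin{equation}
C=\Lm\,\diag(1,w,w')\,\Rm^{T},
\label{eq:product}
\end{equation}
where row $i$ of $\Lm$ is $(1,\ell_i,\ell'_i)$ and row $j$ of $\Rm$ is $(1,r_j,r'_j)$.
Two chains would give rank at most two, so three is the minimal number.
Taking the determinant,
\begin{equation}
\sigma_1\sigma_2\sigma_3
=\e^{\,\operatorname{tr}p}\,|\det\Lm|\,|\det\Rm|
\;\le\;\e^{\,\operatorname{tr}p}
\label{eq:area}
\end{equation}
for all phases.

To prove the inequality, note that $|\det\Lm|$ is twice the area of the triangle with vertices $(\ell_i,\ell'_i)$.
The determinant is affine in each of the six coordinates.
If the vertices range over a rectangle with sides along the axes, its modulus is therefore maximized with all three at corners, where it is zero or the area of the rectangle.
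The unit square gives $|\det\Lm|\le1$, and likewise $|\det\Rm|\le1$.
Three distinct corners attain the bound.

As an application, take the up-sector benchmark in Appendix~A of Ref.~\cite{B22}:
\begin{equation}
\begin{aligned}
9\alpha^u&=(0,2,1),& 9\beta^u&=(0,3,3),\\
9\alpha'^u&=(2,1,0),& 9\beta'^u&=(0,1,0),
\end{aligned}
\end{equation}
with $\phi_u=\psi_u=0$.
Here $\det\Lm=\det\Rm=-(1-x)(1-x^3)$, and $\sigma_3\ge|C_{33}|=2+x^4$.
Hence
\begin{equation}
\frac{m_um_c}{m_t^2\,\e^{94/9}}
\le\frac{(1-x)^2(1-x^3)^2}{(2+x^4)^3}=3.51\times10^{-4}.
\label{eq:nogo}
\end{equation}
The masses this benchmark is meant to reproduce give $1.00$.
Overall minus signs on the chains do not cure this: they leave $|C_{33}|\ge x^4$, and the left side stays below $0.05$.
Equation~\eqref{eq:nogo} concerns that printed benchmark only, and not the retuned one of Ref.~\cite{Bmix}.

\subsection{Shifts that protect the lattice}

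Let $M=C_{22}C_{33}-C_{23}C_{32}$.
At leading order in the FN hierarchy the masses are $\sigma_i=c_i\,\e^{p_{ii}}$, with
\begin{equation}
c_3=|C_{33}|,\qquad c_2=\frac{|M|}{|C_{33}|},\qquad c_1=\frac{|\det C|}{|M|}.
\end{equation}
We call a set of shifts \emph{rigid} if the lattice condition $c_1=c_2=c_3\neq0$ holds on some nonempty open set of phases $(\phi,\psi)$.
The Cauchy--Binet formula applied to Eq.~\eqref{eq:product} gives $M=\mu_1w+\mu_2w'+\mu_3ww'$, where
\begin{equation}
\begin{aligned}
\mu_1&=(\ell_2-\ell_3)(r_2-r_3),\\
\mu_2&=(\ell'_2-\ell'_3)(r'_2-r'_3),\\
\mu_3&=(\ell_2\ell'_3-\ell_3\ell'_2)(r_2r'_3-r_3r'_2).
\end{aligned}
\end{equation}

\vspace{0.3em}
\noindent\textbf{Rigidity criterion.}
{\itshape The shifts are rigid if and only if
\begin{enumerate}
\item[(i)] $\ell_3r_3=\ell'_3r'_3=0$;
\item[(ii)] $|\det\Lm|=|\det\Rm|=1$; and
\item[(iii)] one of the $\mu_k$ is $\pm1$ and the other two vanish.
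\end{enumerate}
In that case $c_1=c_2=c_3=1$ for all phases.}

\vspace{0.3em}
The lattice condition is equivalent to
\begin{equation}
|\det C|^2=|C_{33}|^6\ne0,\qquad |M|^2=|C_{33}|^4 .
\label{eq:trig}
\end{equation}
Both equalities are between trigonometric polynomials.
If they hold on an open set, they hold for all phases.
By Eq.~\eqref{eq:area}, $|C_{33}|^2=|1+\ell_3r_3w+\ell'_3r'_3w'|^2$ is then constant.
Its Fourier coefficients of $w$ and $w'$ are $\ell_3r_3$ and $\ell'_3r'_3$, which proves (i).
Thus $C_{33}=1$ and $|\det C|=1$.
Neither $|\det\Lm|$ nor $|\det\Rm|$ exceeds one, so (ii) follows.
Finally,
\begin{equation}
\begin{aligned}
|M|^2={}&\mu_1^2+\mu_2^2+\mu_3^2+2\mu_1\mu_2\cos(\phi-\psi)\\
&+2\mu_1\mu_3\cos\psi+2\mu_2\mu_3\cos\phi
\end{aligned}
\end{equation}
equals one identically only if (iii) holds.
Conversely, (i)--(iii) give $|C_{33}|=|M|=|\det C|=1$ for all phases.
This completes the proof.

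A lattice that does not rest on special phases thus requires both triangles to have maximal area.
Small shifts do the opposite, since they crowd all vertices near $(1,1)$.
The criterion also fixes the heaviest coupling to be one at leading order, although only mass ratios were assumed.
The top quark has $y_t(M_Z)\simeq0.97$.

\subsection{The textures}

For the up sector we take
\begin{equation}
\begin{aligned}
\ell&=(a,1,0),& r&=(1,0,1),\\
\ell'&=(1,0,0),& r'&=(1,h,0).
\end{aligned}
\end{equation}
These shifts are rigid for every $a$ and $h$, because (i) holds, $\det\Lm=-1$, $\det\Rm=1$ and $\mu=(-1,0,0)$.
With $w=e^{i\phi_u}$ and $w'=e^{i\psi_u}$ from now on,
\begin{equation}
C^u=\begin{pmatrix}
1+aw+w' & 1+hw' & 1+aw\\
1+w & 1 & 1+w\\
1&1&1
\end{pmatrix}.
\label{eq:Cu}
\end{equation}

In the down sector leading order is not enough, because $\e^{Q(d^c_2)}=0.57$ is not small.
In fact \emph{no} shifts keep the exact down masses near the lattice for all values of both phases.
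The phase average of each $|C_{3j}|^2$ is at least one.
For some phases, therefore, $\sigma_3^2\ge\sum_j|Y_{3j}|^2\ge1+x^6+x^{20}>1.35$, and Eq.~\eqref{eq:area} gives
\begin{equation}
m_dm_s/m_b^2<0.64\,\e^{58/9}.
\label{eq:downnogo}
\end{equation}
At most three of the four quark phases can thus be left unrestricted.

We reach this maximum by fixing $\phi_d=\pi$ and choosing
\begin{equation}
\begin{aligned}
\ell&=(\eta,1,1),& r&=(1,1,0),\\
\ell'&=(0,1,0),& r'&=(0,1,k).
\end{aligned}
\end{equation}
The second chain then cancels the entries responsible for the large right-handed rotation.
With $v=e^{i\psi_d}$,
\begin{equation}
C^d=\begin{pmatrix}
1-\eta & 1-\eta & 1\\
0 & v & 1+kv\\
0&0&1
\end{pmatrix}.
\label{eq:Cd}
\end{equation}
Except in Sec.~\ref{sec:update} we set $\eta=0$, which again saturates Eq.~\eqref{eq:area}.

\subsection{Singular values in triangular form}

A right-handed rotation brings any nonsingular $Y$ to the form $G=T\diag(g_1,g_2,g_3)$, with $g_i>0$ and
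\begin{equation}
T=\begin{pmatrix}1&t_{12}&t_{13}\\0&1&t_{23}\\0&0&1\end{pmatrix}.
\label{eq:T}
\end{equation}
Denote the norms of the third column of $T$ and of the first row of $T^{-1}$ by $\nu_3$ and $\nu_1$:
\begin{equation}
\begin{aligned}
\nu_3^2&=1+|t_{23}|^2+|t_{13}|^2,\\
\nu_1^2&=1+|t_{12}|^2+|t_{12}t_{23}-t_{13}|^2 .
\end{aligned}
\end{equation}
The largest singular value of a matrix is at least the norm of any row or column, and at most the Frobenius norm.
Applying this to $G$ and $G^{-1}$, and using $\sigma_1\sigma_2\sigma_3=g_1g_2g_3$, we find
\begin{equation}
\begin{gathered}
\sigma_3=g_3\nu_3(1+\delta_3),\qquad
\sigma_1=\frac{g_1}{\nu_1(1+\delta_1)},\\
\sigma_2=g_2\,\frac{\nu_1(1+\delta_1)}{\nu_3(1+\delta_3)},
\end{gathered}
\label{eq:sv}
\end{equation}
where
\begin{equation}
\begin{aligned}
0\le2\delta_3&\le (g_2/g_3)^2(1+|t_{12}|^2)+(g_1/g_3)^2,\\
0\le2\delta_1&\le (g_1/g_2)^2(1+|t_{23}|^2)+(g_1/g_3)^2.
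\end{aligned}
\label{eq:deltas}
\end{equation}
No expansion in $\e$ has been made.

\section{Charged leptons: $B$-power relations}
\label{sec:leptons}

We keep the charges $Q(L_i)=(1,\frac12,0)$ and $Q(e^c_j)=(\frac{23}{6},\frac76,0)$ of Ref.~\cite{B22} and set $\phi_e=\psi_e=\pi$.
The choice $\ell=r'=(1,1,0)$, $r=\ell'=(1,0,1)$ gives
\begin{equation}
C=\diag(-1,1,1).
\end{equation}
Three chains can therefore realize a mass lattice exactly, for any charges.

The exact lepton lattice exceeds the ratios $m_\mu/m_\tau=0.058873$ and $m_e/m_\tau=2.7946\times10^{-4}$~\cite{HZ} by $3.6\%$ and $7.3\%$.
A single nonzero finite value of the shift removes most of this.
Taking $\ell=(1,1,0)$, $r=(\e^2,0,1)$, $\ell'=(1,\e^2,1)$ and $r'=(\e^2,1,0)$ gives
\begin{equation}
C^e=\begin{pmatrix}
1-2\e^2&0&0\\
1-\e^2-\e^4&1-\e^2&0\\
1-\e^2&0&1
\end{pmatrix}.
\end{equation}
The matrix $Y_e^T$ is in triangular form, with $|t_{12}|<\e^{8/3}$, $|t_{13}|<\e^{23/6}$ and $t_{23}=0$.
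Thus $\nu_1-1<6.7\times10^{-5}$, $\nu_3-1<2\times10^{-6}$, $\delta_1<1.2\times10^{-5}$ and $\delta_3<1.8\times10^{-3}$.
Inserting the resulting lower bound on $\sigma_2$ into $\sigma_3^2\le\operatorname{tr}GG^\dagger-\sigma_2^2$ improves the last bound to $\delta_3<7\times10^{-6}$.
To a relative accuracy of $10^{-4}$, therefore,
\begin{equation}
\begin{aligned}
m_\mu/m_\tau&=(1-\e^2)\,\e^{5/3}=0.05884,\\
m_e/m_\tau&=(1-2\e^2)\,\e^{29/6}=2.789\times10^{-4}.
\end{aligned}
\end{equation}
These are $0.05\%$ and $0.2\%$ below the measured ratios.
Charged-lepton masses are known very precisely, and we do not claim agreement within their errors.

\section{Two-over-two lattice and quark masses}
\label{sec:masses}

Let $K_q$ be the exact ratio $m_q/m_t$ or $m_q/m_b$, divided by its value in Eq.~\eqref{eq:lattice}.

\vspace{0.3em}
\noindent\textbf{Mass bounds.}
{\itshape Take the charges~\eqref{eq:charges} and the textures~\eqref{eq:Cu} and~\eqref{eq:Cd}, with $\eta=0$, $a+h\le2/3$ and $0\le k\le1$. For all $\phi_u$, $\psi_u$ and $\psi_d$,}
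\begin{equation}
\begin{aligned}
0.983&<K_u<0.995,&\quad 0.983&<K_c<0.997,\\
0.978&<K_d<0.984,&\quad 1.011&<K_s<1.019.
\end{aligned}
\label{eq:K}
\end{equation}

The down matrix is already triangular, with
\begin{equation}
\begin{gathered}
(g_1,g_2,g_3)=\big((1-\eta)\e^{p^d_{11}},\ \e^{p^d_{22}},\ 1\big),\\
t_{12}=\e(1-\eta)v^*,\quad t_{13}=\e^3,\quad t_{23}=\e^2(1+kv).
\end{gathered}
\label{eq:Td}
\end{equation}
At $\eta=0$ we have $|t_{23}|\le2\e^2$ and $|t_{12}t_{23}-t_{13}|=\e^3|v^*+k-1|\le2\e^3$.
Hence $1.0172<\nu_1<1.0174$ and $1\le\nu_3<1.0025$.
Equation~\eqref{eq:deltas} gives $\delta_1<1.3\times10^{-3}$ and $\delta_3<2.1\times10^{-4}$.
The second line of Eq.~\eqref{eq:K} now follows from Eq.~\eqref{eq:sv}.

For the up matrix define
\begin{equation}
\rho_j=\e^{Q(u^c_j)},\qquad q_1=1+\rho_1^2,\qquad q_2=q_1+\rho_2^2,
\end{equation}
and the row vectors $X=(\rho_1,\rho_2,1)$, $E=(\rho_1,0,1)$ and $F=(\rho_1,0,0)$.
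The three rows of $Y_u$ are
\begin{equation}
\begin{gathered}
\e^3\big[X+awE+hw'(X-E)+w'F\big],\\
\e^2\big[X+wE\big],\qquad X .
\end{gathered}
\end{equation}
The vectors $X$, $E-(q_1/q_2)X$ and $F-(\rho_1^2/q_1)E$ are mutually orthogonal.
Their squared norms are $q_2$, $q_1\rho_2^2/q_2$ and $\rho_1^2/q_1$.
Expanding the rows in this basis gives, exactly,
\begin{equation}
\begin{aligned}
(g_1,g_2,g_3)&=\Big(\frac{\e^{p^u_{11}}}{\sqrt{q_1}},\ \e^{p^u_{22}}\sqrt{\frac{q_1}{q_2}},\ \sqrt{q_2}\Big),\\
t_{12}&=\e\big[a-w'w^*(h-\rho_1^2/q_1)\big],\\
t_{23}&=\e^2\big[1+wq_1/q_2\big],\\
t_{13}&=\e^3\Big[1+\frac{awq_1+w'(h\rho_2^2+\rho_1^2)}{q_2}\Big].
\end{aligned}
\label{eq:Tu}
\end{equation}
The $g_i$ depend on neither the phases nor the shifts.
Numerically $q_1=1.000001$ and $q_2=1.011382$.
For $a+h\le2/3$ we have $|t_{12}|<0.667\e$, $|t_{23}|\le2\e^2$ and $|t_{13}|<1.67\e^3$.
It follows that $1\le\nu_1<1.0080$, $1\le\nu_3<1.0025$ and $\delta_{1,3}<10^{-5}$.
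Equation~\eqref{eq:sv} then gives the first line of Eq.~\eqref{eq:K}, which completes the proof.

Normalize the two sectors by $m_t/m_b=B^{22/9}$.
A two-over-two ratio contains at most four factors $K_q^{\pm1}$, so its logarithm to base $B$ differs from the lattice value by at most $4|\ln0.978|/\ln B<0.06$.
All thirteen relations of Ref.~\cite{B22} hold to this accuracy throughout the family.
The remaining phases and shifts are free to describe the mixing.

\section{Quark mixing and CP violation}
\label{sec:ckm}

\subsection{The CKM matrix in closed form}

We now restrict all phases to multiples of $\pi/2$,
\begin{equation}
(\phi_u,\psi_u,\phi_d,\psi_d)=(0,\tfrac{\pi}{2},\pi,\pi),
\label{eq:phases}
\end{equation}
so that only one of the six quark chains is complex.
Define
\begin{equation}
\begin{gathered}
z=a-ih,\qquad \tau=\rho_2^2/q_2=0.011253,\\
\kappa=(1-\eta)\Big[1+\frac{g_1^2}{g_2^2\,\nu_1^2}\Big],
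\end{gathered}
\label{eq:kappa}
\end{equation}
where $\kappa$ is built from down-sector quantities.
Appendix~\ref{app:errors} shows that the lightest and heaviest left-handed eigenvectors are
\begin{equation}
\begin{aligned}
\bm u^\dagger&=\big(1,\ -\e z,\ \e^3(2z-1-a)\big),\\
\bm t^{T}&=\big(\e^3(1+a-\tau z),\ \e^2(2-\tau),\ 1\big),\\
\bm d^{T}&=\big(1,\ \e\kappa,\ -\e^3[1+\kappa(1-k)]\big),\\
\bm b^{T}&=\big(\e^3,\ \e^2(1-k),\ 1\big),
\end{aligned}
\label{eq:vectors}
\end{equation}
with an accuracy that fixes every $|V_{ij}|$ of our benchmarks to better than $3\times10^{-5}$.
Writing $N_q$ for their norms,
\begin{equation}
\begin{aligned}
N_uN_bV_{ub}&=\e^3\big[ak-ih(1+k)\big],\\
N_tN_dV_{td}&=\e^3\big[a+\kappa(1+k)-\tau(\kappa+z^*)\big],\\
N_uN_dV_{ud}&=1-\e^2\kappa z\\
&\quad-\e^6(2z-1-a)[1+\kappa(1-k)],\\
N_tN_bV_{tb}&=1+\e^4(2-\tau)(1-k)\\
&\quad+\e^6(1+a-\tau z^*).
\end{aligned}
\label{eq:V}
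\end{equation}
Unitarity supplies the other five magnitudes.
The Jarlskog invariant is $J=\operatorname{Im}(V_{ud}V_{tb}V_{ub}^*V_{td}^*)$, and the argument of the same product is $\pi-\alpha$, where $\alpha$ is the apex angle of the unitarity triangle.

The role of each shift is visible at leading order (with $\eta=0$):
\begin{equation}
\begin{gathered}
|V_{cb}|\simeq\e^2(1+k),\qquad |V_{ub}/V_{cb}|\simeq\e h,\\
|V_{us}|\simeq\e\sqrt{(1+a)^2+h^2}.
\end{gathered}
\end{equation}
These three magnitudes select $k$, $h$ and $a$.
The fourth CKM parameter, and with it $|V_{td}|$ and $J$, is then determined.

\subsection{A benchmark on the original lattice}

Benchmark I uses the charges~\eqref{eq:charges} and
\begin{equation}
a=\e^{11/9},\qquad h=\e^{4/9},\qquad k=\e^{8/9},\qquad \eta=0 .
\end{equation}
Its coefficient matrices are
\begin{equation}
\begin{aligned}
C^u&=\begin{pmatrix}
1+\e^{11/9}+i&1+i\e^{4/9}&1+\e^{11/9}\\ 2&1&2\\ 1&1&1
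\end{pmatrix},\\[3pt]
C^d&=\begin{pmatrix}
1&1&1\\ 0&-1&1-\e^{8/9}\\ 0&0&1
\end{pmatrix}.
\end{aligned}
\label{eq:benchI}
\end{equation}
Table~\ref{tab:fit} compares the results with data and with Ref.~\cite{Bmix}.

The largest pull falls from $3.7\sigma$ to $1.2\sigma$, and the largest mass deviation from $4.6\%$ to $1.9\%$.
For the four masses and $|V_{us}|$, $|V_{cb}|$, $|V_{ub}|$, $|V_{td}|$, the sum of squared pulls falls from $14.3$ to $2.6$ (correlations are ignored).
The four continuous phases have been eliminated.
The unitarity triangle has $(\alpha,\beta,\gamma)\simeq(91.7^\circ,22.9^\circ,65.4^\circ)$.

\begin{table*}[t]
\caption{Quark masses and mixing.
The first block uses the mass inputs of Refs.~\cite{B22,Bmix}, normalized to $m_t=169$~GeV and $m_b=2.794$~GeV.
The second block uses the ratios adopted in Ref.~\cite{Bcomm}, with the exponent uncertainties given there converted to uncertainties on the ratios.
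Each benchmark is shown against the mass set it addresses.
CKM data are the global fit of Ref.~\cite{PDG}.
Our mass entries have relative errors below $0.3\%$, and our CKM magnitudes have absolute errors below $3\times10^{-5}$.}
\label{tab:fit}
\renewcommand{\arraystretch}{1.3}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Observable & Data & Ref.~\cite{Bmix} & Benchmark I & Benchmark II\\
\hline
$m_u$ [MeV] & $1.11\pm0.20$ & 1.11 & 1.094 & \\
$m_c$ [MeV] & $629\pm12$ & 632 & 620.8 & \\
$m_d$ [MeV] & $2.82\pm0.20$ & 2.69 & 2.766 & \\
$m_s$ [MeV] & $55.7\pm1.3$ & 55.4 & 56.56 & \\
\hline
$m_u/m_c$ & $0.00197\pm0.00010$ & & & 0.001933\\
$m_c/m_t$ & $0.00368\pm0.00011$ & & & 0.003674\\
$m_d/m_s$ & $0.0503\pm0.0007$ & & & 0.05114\\
$m_s/m_b$ & $0.0185\pm0.0003$ & & & 0.01841\\
\hline
$|V_{ud}|$ & $0.97435\pm0.00016$ & 0.97492 & 0.97454 & 0.97417\\
$|V_{us}|$ & $0.22501\pm0.00068$ & 0.22250 & 0.22419 & 0.22578\\
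$|V_{ub}|$ & $0.003732^{+0.000090}_{-0.000085}$ & 0.00371 & 0.00377 & 0.00377\\
$|V_{cd}|$ & $0.22487\pm0.00068$ & 0.22237 & 0.22406 & 0.22565\\
$|V_{cs}|$ & $0.97349\pm0.00016$ & 0.97406 & 0.97367 & 0.97330\\
$|V_{cb}|$ & $0.04183^{+0.00079}_{-0.00069}$ & 0.04202 & 0.04201 & 0.04202\\
$|V_{td}|$ & $0.00858^{+0.00019}_{-0.00017}$ & 0.00854 & 0.00857 & 0.00856\\
$|V_{ts}|$ & $0.04111^{+0.00077}_{-0.00068}$ & 0.04131 & 0.04130 & 0.04131\\
$|V_{tb}|$ & $0.99912\pm0.00003$ & 0.99911 & 0.99911 & 0.99911\\
$10^5\,J$ & $3.12^{+0.13}_{-0.12}$ & 3.08 & 3.14 & 3.14\\
\hline
Fitted continuous phases & & 4 & 0 & 0\\
Largest pull & & $3.7\sigma$ & $1.2\sigma$ & $1.2\sigma$\\
\end{tabular}
\end{ruledtabular}
\end{table*}

\subsection{A benchmark for the newer mass ratios}
\label{sec:update}

Reference~\cite{Bcomm} adopts $m_s/m_b=0.0185\pm0.0003$.
This is incompatible with the original lattice value $\e^{7/3}=0.0199$, and therefore also with Benchmark~I.
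That paper moves $m_s/m_b$ to $\e^{43/18}$ and places $m_u/m_c$ near $\e^{67/18}$.

Equations~\eqref{eq:Td} and~\eqref{eq:Tu} hold for any singlet charges, so these exponents can be adopted directly.
Benchmark~II has
\begin{equation}
\begin{gathered}
Q(u^c_1)=\tfrac{73}{18},\qquad Q(d^c_2)=\tfrac{7}{18},\\
a=\e,\qquad \eta=\e^{16/9},
\end{gathered}
\end{equation}
with all other inputs as in Benchmark~I.
It uses one more finite shift and the same phases.
Its largest pull is again $1.2\sigma$ (Table~\ref{tab:fit}), and its triangle has $(\alpha,\beta,\gamma)\simeq(93.0^\circ,22.8^\circ,64.2^\circ)$.
For comparison, the unit-coefficient CKM parameterization of Ref.~\cite{Bcomm} gives $|V_{us}|=0.2219$, more than $4\sigma$ low.

\section{Summary and outlook}
\label{sec:summary}

The determinant of three unit-magnitude chains is governed by two triangles in the unit square.
The leading-order mass lattice is independent of the chain phases exactly when conditions (i)--(iii) hold, and both triangles must then have maximal area.
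Textures built on such triangles keep the exact quark mass ratios within $2.2\%$ of the lattice with three phases unrestricted, which is the largest number allowed by Eq.~\eqref{eq:downnogo}.
With the phases quantized in units of $\pi/2$, the matrices~\eqref{eq:benchI} describe the masses and mixings better than the earlier fit with four continuous phases.

The general statements are exact consequences of the ansatz~\eqref{eq:ansatz}.
The benchmarks are discrete fits: their zero patterns, phases and integer shifts were chosen with the data in view, and we claim neither uniqueness nor statistical evidence for the lattice.
The zeros of $C^d$ and $C^e$ are cancellations between chains, so they rest on the unit-magnitude postulate, which we have assumed and not derived.
A symmetry that enforces this postulate together with the maximal triangles remains to be found.
Neutrino masses and lepton mixing are also left open.

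\appendix

\section{Benchmark three-messenger input}
\label{app:input}

In the notation of Eq.~\eqref{eq:ansatz}, Benchmark~I has the phases~\eqref{eq:phases} and
\begin{equation}
\begin{aligned}
9\alpha^u&=(11,0,\infty),& 9\beta^u&=(0,\infty,0),\\
9\alpha'^u&=(0,\infty,\infty),& 9\beta'^u&=(0,4,\infty),\\
9\alpha^d&=(\infty,0,0),& 9\beta^d&=(0,0,\infty),\\
9\alpha'^d&=(\infty,0,\infty),& 9\beta'^d&=(\infty,0,8).
\end{aligned}
\end{equation}
Benchmark~II has $9\alpha^u_1=9$ and $9\alpha^d_1=16$ instead.
In both, $h=0.474274$ and $k=0.224936$.
Table~\ref{tab:steps} lists the intermediate values that lead from Eqs.~\eqref{eq:sv} and~\eqref{eq:V} to Table~\ref{tab:fit}.
The masses there are evaluated at $\delta_1=\delta_3=0$, and Eq.~\eqref{eq:deltas} bounds the resulting error.

\begin{table}[t]
\caption{Intermediate values. In the up sector $\nu_1=N_u$ and $\nu_3=N_t$ to the digits shown; in the down sector $\nu_3=N_b$. A hat denotes the right side of Eq.~\eqref{eq:V}.}
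\label{tab:steps}
\renewcommand{\arraystretch}{1.3}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & I & II\\
\hline
$a$ & 0.128553 & 0.186667\\
$10^6\,\e^{p^u_{11}}$ & 6.55352 & 7.19401\\
$10^3\,\e^{p^u_{22}}$ & 3.71726 & 3.71726\\
$10^3g_1$ (down) & 1.007568 & 0.956589\\
$10^2g_2$ (down) & 1.991388 & 1.814093\\
$\nu_1^2$ (down) & 1.034978 & 1.031535\\
$\kappa$ & 1.002473 & 0.951963\\
$N_u^2$ & 1.008484 & 1.009118\\
$N_t^2$ & 1.004856 & 1.004861\\
$N_d^2$ & 1.035151 & 1.031705\\
$N_b^2$ & 1.000772 & 1.000772\\
$\hat V_{ub}/\e^3$ & $0.02892-0.58096i$ & $0.04199-0.58096i$\\
$\hat V_{td}/\e^3$ & $1.34379-0.00534i$ & $1.33995-0.00534i$\\
$\hat V_{ud}$ & $0.995575+0.016638i$ & $0.993868+0.015802i$\\
$\hat V_{tb}$ & 1.001919 & 1.001922\\
$1-|V_{ud}|^2$ & 0.0502773 & 0.0509924\\
$1-|V_{tb}|^2$ & 0.0017792 & 0.0017799\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Diagonalization details}
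\label{app:errors}

Let $H=YY^\dagger=T\diag(g_i^2)\,T^\dagger$.
Suppose a vector $\bm e$ makes an angle $\theta$ with the heaviest eigenvector.
Expanding it in eigenvectors shows that $H\bm e$ makes an angle $\theta'$ with
\begin{equation}
\tan\theta'\le(\sigma_2/\sigma_3)^2\tan\theta .
\label{eq:power}
\end{equation}
This is the usual power-iteration bound.
It also holds for $H^{-1}$ and the lightest eigenvector, with the factor $(\sigma_1/\sigma_2)^2$.

We start from the coordinate vectors $\bm e_3$ and $\bm e_1$, at angles $\theta_3$ and $\theta_1$ from the heaviest and lightest eigenvectors.
We have $g_3^2=H_{33}\le\sigma_3^2\cos^2\theta_3+\sigma_2^2$, and similarly for $g_1^{-2}=(H^{-1})_{11}$.
Thus
\begin{equation}
\cos^2\theta_3\ge\frac{g_3^2-\sigma_2^2}{\sigma_3^2},\qquad
\cos^2\theta_1\ge\frac{\sigma_1^2}{g_1^2}-\frac{\sigma_1^2}{\sigma_2^2}.
\end{equation}
For both benchmarks, Eq.~\eqref{eq:sv} then bounds the starting tangents for $(t,u,b,d)$ by $(0.071,\,0.10,\,0.041,\,0.21)$.

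Let $f_i$ be the rows of $T^{-1}$, so that $f_1=(1,-t_{12},t_{12}t_{23}-t_{13})$, $f_2=(0,1,-t_{23})$ and $f_3=(0,0,1)$.
One iteration gives
\begin{equation}
H\bm e_3\propto(t_{13},t_{23},1)^T,\qquad H^{-1}\bm e_1\propto f_1^\dagger .
\end{equation}
With Eqs.~\eqref{eq:Td} and~\eqref{eq:Tu} these are $\bm t$, $\bm b$ and $\bm u$ of Eq.~\eqref{eq:vectors}, apart from terms in $\rho_1^2$ that are smaller than $3\times10^{-7}$.
For $\bm d$ we iterate twice.
The down matrix is real, and
\begin{equation}
(H^{-2}\bm e_1)^T\propto f_1+\sum_{j=2,3}\frac{g_1^2}{g_j^2}\,\frac{f_1\cdot f_j}{\nu_1^2}\,f_j .
\end{equation}
Keeping $f_1\cdot f_2\simeq\e(1-\eta)$ gives $\bm d$, with $\kappa$ as in Eq.~\eqref{eq:kappa}.
The omitted $\e^5$ part of $f_1\cdot f_2$ and the $j=3$ term together contribute less than $10^{-6}$.

By Eq.~\eqref{eq:power}, and including the omitted terms, the angular errors of $(\bm t,\bm u,\bm b,\bm d)$ are below $(1.1,\,0.7,\,17,\,2.5)\times10^{-6}$.
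The two approximate vectors in each sector are exactly orthogonal.
Their conjugated cross product is the middle vector, whose error is at most the sum of theirs.
The approximate $V$ is therefore exactly unitary.
Each $|V_{ij}|$ differs from its true value by at most the sum of the four errors, which is below $3\times10^{-5}$.
The corresponding errors are below $1\%$ for $J$ and below $0.5^\circ$ for the triangle angles.

\end{document}
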